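\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}[section]
\newenvironment{df}{\par\smallskip\textbf{Definition.}}{\par\smallskip}
\newenvironment{denote}{\par\smallskip\textbf{Notation.}}{\par\smallskip}
\renewenvironment{proof}{\par$\square\quad$}{$\blacksquare$\par\smallskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{/\!\!/}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\tR}{\mathfrak{t}_{\R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On Mumford's smoothness criterion\\ for quotients of reductive linear groups}
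\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

\begin{df} A complex algebraic variety is called a \textit{PL manifold} if each of its points has a neighbourhood semialgebraically homeomorphic to an open ball.
\end{df}

By the uniqueness theorem of \cite{SY}, this means that the semialgebraic triangulations of the variety are combinatorial manifolds. At an isolated singular point it means that the link is a PL sphere. Every smooth variety is a PL manifold.

\begin{df} We say that \textit{Mumford's criterion holds} for a class of normal varieties if every PL manifold in the class is a smooth variety.
\end{df}

Mumford \cite{Mu} proved the criterion for surfaces. Brieskorn \cite{Br} showed that it fails for threefolds: the link of the singular point of the hypersurface
\begin{equation}\label{B}
B:=\{x_1x_2=y^2+z^3\}\subset\C^4
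\end{equation}
is the sphere $S^5$.

Let $G\subset\GL(V)$ be a complex reductive group, not necessarily connected, and put $V\q G:=\Spec\C[V]^G$. This is a normal cone, so it is smooth only if it is an affine space. We consider the following question: \textit{does Mumford's criterion hold for the varieties $V\q G$?} In other words, is freeness of the algebra of invariants determined by the topology of the quotient? By Luna's slice theorem \cite{Lu}, it is equivalent to ask this for all quotients of smooth affine varieties by reductive groups.

The word ``semialgebraically'' is needed in the first definition. If $I$ is the binary icosahedral group, then $(\C^2/I)\times\C$ is homeomorphic to $\R^6$ by the double suspension theorem \cite{Ca}, although the link of its singular line is not a sphere.

A positive answer is known in several cases. For finite groups it follows from the work of Prill \cite{Pr}. For tori it is a standard fact of toric geometry. For representations of quivers it follows from the classification of isolated singularities in \cite{BLS}. For character varieties of free groups, a theorem of Mumford type is proved in \cite{GLR}. The analogous problem for real orbit spaces of compact groups with commutative connected component is studied in \cite{St}. As far as we know, the question for general reductive groups has remained undecided.

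We show that the answer is negative, and we determine all counterexamples with a group of the least possible dimension.

\begin{denote} We write $G^0$ for the identity component of $G$, $E$ for the identity operator, and $Z_{\reg}$ for the smooth locus of a variety $Z$. We put $U:=\C^2$ and denote by $R_d$ the space of forms of degree $d$ on $U$. As $\SL_2$-modules, $U\cong R_1$.
\end{denote}

\begin{df} A nontrivial automorphism of an irreducible variety is called a \textit{reflection} if it fixes some prime divisor pointwise.
\end{df}

Let $G_*$ be the group $\{A\in\GL(U)\colon\det A=\pm1\}$, acting on the six-dimensional space $U\oplus R_3$ by
\[
A(u,\varphi):=\bigl(Au,\ (\det A)\,\varphi\circ A^{-1}\bigr).
\]
The first theorem is proved in \S\,\ref{cubic}.

\begin{theorem}\label{main} The quotient of each of the following representations is isomorphic to the hypersurface $B$:
\begin{enumerate}
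\item the representation of $G_*$ on $U\oplus R_3$;
\item the representation of the connected group $\GL(U)$ on $U\oplus R_3\oplus\C$ given by
\[
A(u,\varphi,s):=\bigl((\det A)Au,\ (\det A)^2\varphi\circ A^{-1},\ (\det A)^{-2}s\bigr).
\]
\end{enumerate}
This quotient has an isolated singular point and is semialgebraically homeomorphic to $\R^6$. Thus Mumford's criterion fails for quotients of reductive linear groups, even connected ones.
\end{theorem}

There is no such example if $G^0$ is a torus, whatever the component group and its action on $G^0$. This is proved in \S\,\ref{toral}.

\begin{theorem}\label{comm} Suppose that $G^0$ is commutative. Then the following conditions are equivalent:
\begin{enumerate}
\item $V\q G$ is an affine space;
\item $V\q G$ is a PL manifold;
\item the groups $\pi_1$ and $\pi_2$ of $(V\q G)_{\reg}$ are trivial.
\end{enumerate}
\end{theorem}

The smallest noncommutative case is treated in \S\,\ref{three}.

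\begin{theorem}\label{sl2} Suppose that $G^0$ is locally isomorphic to $\SL_2$. Then $V\q G$ is a singular PL manifold if and only if $G\subset\GL(V)$ is isomorphic, as a linear group, to
\[
G_*\times\Gamma_0\subset\GL(U\oplus R_3)\times\GL(V_0),
\]
where $\Gamma_0$ is a finite, possibly trivial, group generated by reflections. In that case $V\q G\cong B\times V_0$.
\end{theorem}

Together with Mumford's theorem, these results give sharp bounds.

\begin{cor} Among the representations for which $V\q G$ is a singular PL manifold, the least value of $\dim V\q G$ is $3$ and the least value of $\dim G$ is $3$. If $G$ is required to be connected, the least value of $\dim G$ is $4$.
\end{cor}

We do not decide whether Mumford's criterion holds for all connected \textit{semisimple} groups.

\section{Auxiliary facts}\label{facts}

From now on $X:=V\q G$ and $Y:=V\q G^0$. Let $\Gamma$ be the finite group of automorphisms of $Y$ induced by $G$, so that $X=Y/\Gamma$. For a vector $v$ with closed orbit, $G_v$ denotes its stabilizer and $N_v$ the slice representation of $G_v$.

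\begin{lemma}\label{top} Let $X$ be a PL manifold. Then
\begin{enumerate}
\item $\pi_1(X_{\reg})$ and $\pi_2(X_{\reg})$ are trivial;
\item the link of the vertex of $X$ is an integral homology sphere;
\item $N_v\q G_v$ is a PL manifold for every vector $v$ with closed orbit;
\item if $X\cong X'\times\C^k$, then $X'$ is a PL manifold.
\end{enumerate}
\end{lemma}

\begin{proof} The homotheties of $V$ contract $X$ to its vertex. Since $X$ is normal, in a semialgebraic chart its singular locus is a finite union of smooth submanifolds of real codimension at least $4$. By general position, removing it changes neither $\pi_1$ nor $\pi_2$. This proves the first assertion. The second follows from the local homology at the vertex.

By \cite{Lu}, a neighbourhood of the vertex of $N_v\q G_v$ admits an \'etale map to $X$. Such a map is locally a semialgebraic homeomorphism. A homothety carries any point of $N_v\q G_v$ into this neighbourhood, which gives the third assertion.

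Finally, the links of simplices of $X'$ occur as links of cells of $X'\times\C^k$. They are therefore PL spheres.
\end{proof}

We shall use the following standard way of linearizing an action. Let a reductive group act on a positively graded polynomial algebra and preserve its homogeneous maximal ideal $\m$. Suppose that the group either preserves the grading or contains the one-parameter subgroup defining it. Then $\m^2$ has an invariant graded complement in $\m$. A basis of this complement generates the algebra freely, and in these coordinates the action is linear.

\begin{lemma}\label{refl} Let $\Delta$ be a finite group of automorphisms of an irreducible normal affine variety $Z$. If $(Z/\Delta)_{\reg}$ is simply connected, then $\Delta$ is generated by reflections.
\end{lemma}

\begin{proof} The reflections generate a normal subgroup $\Delta'$, which contains the inertia groups of all prime divisors. Hence $Z/\Delta'\to Z/\Delta$ is unramified in codimension one. By purity of the branch locus, it is a covering over $(Z/\Delta)_{\reg}$. This covering is connected, so its degree is $1$.
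\end{proof}

\begin{cor}\label{prill} If $Y$ is an affine space and $X_{\reg}$ is simply connected, then $X$ is an affine space.
\end{cor}

\begin{proof} Linearize the action of $\Gamma$ on $Y$. Then apply Lemma~\ref{refl} and the Shephard--Todd--Chevalley theorem.
\end{proof}

To recognize the reflections of $Y$ we use the number
\[
\omega(g):=\rk(E-g)-\rk(E-\Ad g),\qquad g\in G,
\]
introduced for compact groups in \cite{St}. Here the ranks are taken over $\C$. Let $\Omega$ be the set of elements $g\in G$ of finite order with $\omega(g)\le1$.

A vector is called \textit{stable} if its orbit is closed and its stabilizer is finite. The stable vectors form the preimage of an open set $Y^s\subset Y$. The fibres over $Y^s$ are $G^0$-orbits of dimension $\dim G$.

\begin{prop}\label{gener} Suppose that $Y\setminus Y^s$ has codimension at least $2$ in $Y$ and that $X_{\reg}$ is simply connected. Then $G$ is generated by $G^0$ and $\Omega$.
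\end{prop}

\begin{proof} By Lemma~\ref{refl}, $G$ is generated by elements $g_0$ whose fixed locus in $Y$ has codimension at most $1$. It suffices to show that the coset $G^0g_0$ of such an element meets $\Omega$.

The set $F$ of stable vectors $v$ with $g_0v\in G^0v$ has dimension at least $\dim V-1$. Each $v\in F$ is fixed by some $g\in G^0g_0$, and $g$ has finite order because $G_v$ is finite. The elements of a given finite order in $G$ form finitely many $G^0$-conjugacy classes. Hence $F$ is covered by countably many constructible sets $G^0V^g$, where $g\in G^0g_0$ has finite order. One of these sets has dimension at least $\dim V-1$.

The centralizer of $g$ in $G^0$ preserves $V^g$ and has codimension $\rk(E-\Ad g)$. Therefore $\dim G^0V^g\le\dim V-\omega(g)$, and so $\omega(g)\le1$.
\end{proof}

\begin{lemma}\label{quad} Let $\Delta\ne\{E\}$ be a finite linear group generated by reflections and preserving a nondegenerate quadratic form $Q$. Then $Q$ belongs to a system of free homogeneous generators of the invariants of $\Delta$.
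\end{lemma}

\begin{proof} Otherwise $Q$ is a polynomial in the invariant linear forms. These span a proper subspace of the dual space, so $Q$ would be degenerate.
\end{proof}

\section{Basic examples}\label{examples}

\subsection{A binary cubic and a vector}\label{cubic}

The algebra $\C[U\oplus R_3]^{\SL_2}$ is the algebra of covariants of the binary cubic. It is classically known \cite{GY} to be generated by four elements $f,H,J,D$. For $u=(1,0)$ and $\varphi=ax^3+3bx^2y+3cxy^2+dy^3$ their values are
\begin{gather*}
f=a,\qquad H=ac-b^2,\qquad J=a^2d-3abc+2b^3,\\
D=a^2d^2-6abcd+4ac^3+4b^3d-3b^2c^2.
\end{gather*}
Their bidegrees in $(u,\varphi)$ are
\begin{equation}\label{bideg}
f\colon(3,1),\qquad H\colon(2,2),\qquad J\colon(3,3),\qquad D\colon(0,4).
\end{equation}
They satisfy Cayley's relation
\begin{equation}\label{syz}
J^2+4H^3=Df^2.
\end{equation}
The quotient has dimension $3$ and \eqref{syz} is irreducible, so it generates all relations.

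We now prove Theorem~\ref{main}.

The group $G_*$ is generated by $\SL_2$ and the matrix $-iE$, which acts as
\[
\sigma\colon(u,\varphi)\mapsto(-iu,\,i\varphi).
\]
By \eqref{bideg}, $\sigma$ fixes $H,J,D$ and changes the sign of $f$. Thus the invariants of $G_*$ are generated by
\[
x_1=D,\qquad x_2=f^2,\qquad y=J,\qquad z=\sqrt[3]{4}\,H,
\]
and \eqref{syz} becomes the equation of $B$.

In the second representation the scalar $\lambda E$ multiplies $u,\varphi,s$ by $\lambda^3,\lambda,\lambda^{-4}$. The generators $f,H,J,D,s$ of the $\SL_2$-invariants therefore have weights $10,8,12,4,-4$. A monomial of weight $0$ contains $f$ to an even power. Hence the invariants of $\GL(U)$ are generated by $sD$, $s^5f^2$, $s^3J$, $s^2H$. The substitution $s=1$ maps this algebra onto the algebra of invariants of $G_*$. It is injective, because every orbit with $s\ne0$ meets the hyperplane $s=1$.

The only singular point of $B$ is the origin. Its link $\Sigma$ is a homotopy $5$-sphere \cite{Br}, and hence is diffeomorphic to $S^5$. Diffeomorphic compact nonsingular real algebraic sets are semialgebraically diffeomorphic \cite{Na}. Equation \eqref{B} is weighted homogeneous with positive weights, so $B$ is semialgebraically homeomorphic to the open cone over $\Sigma$, that is, to $\R^6$.

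This proves Theorem~\ref{main}.

The group $G_*$ contains no reflection of $U\oplus R_3$. The reflection $\sigma$ of the hypersurface \eqref{syz} is induced by the element $g=\diag(1,-1)$, for which $\omega(g)=3-2=1$.

\subsection{Groups permuting planes}\label{planes}

Let $V=U_1\oplus\dots\oplus U_n$, where $n\ge2$ and $\dim U_i=2$. Let $S$ be the torus of operators acting on the $U_i$ by scalars $c_i$ with $c_1\cdots c_n=1$. By a \textit{transposition} we mean a linear involution that interchanges two of the planes $U_i$ and is the identity on the others.

\begin{prop}\label{plane} Let $G$ be generated by $S$ and some transpositions. Suppose that $G$ permutes the planes transitively and that $G/S$ is finite. Then $V\q G\cong\C^{n+1}$.
\end{prop}

\begin{proof} Choose transpositions in $G$ that form a tree on the set of planes, and use them to identify all the $U_i$ with $U$. Then $G$ contains the group $S_n$ of permutations of the summands. Every transposition has the form $\tau_{ij}(h)$ with $h\in\GL(U)$: it maps $U_i$ to $U_j$ by $h$, and $U_j$ to $U_i$ by $h^{-1}$. We have
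\[
\C[V]^S=\bigoplus_{d\ge0}R_d^{\otimes n}.
\]

First let $n=2$. Then $V\q S$ is the quadric $\{\det=0\}$ in $U\otimes U$. The transposition $\tau_{12}(h)$ acts on $U\otimes U$ as the interchange of factors conjugated by $E\otimes h$. This is a reflection preserving the form $\det$. By Lemma~\ref{quad}, $V\q G$ is a coordinate hyperplane in $(U\otimes U)/G\cong\C^4$.

Now let $n\ge3$. The set $L:=\{h\colon\tau_{ij}(h)\in G\}$ does not depend on $i\ne j$. It is closed under inversion and under multiplication by scalars. It is a group, because
\[
\tau_{23}(h')\tau_{12}(h)\tau_{23}(h')=\tau_{13}(h'h).
\]
Since $G/S$ is finite, so is $K:=L\cap\SL(U)$. The group $G$ is generated by $S$, $S_n$ and the operators $\delta_{ij}(h):=\tau_{ij}(E)\tau_{ij}(h)$ with $h\in K$. The operator $\delta_{ij}(h)$ acts by $h$ on $U_i$ and by $h^{-1}$ on $U_j$.

The commutator of $\delta_{12}(h)$ and $\delta_{13}(h')$ acts by $[h,h']$ on $U_1$ and trivially elsewhere. So $G$ contains $[K,K]^n$. For a character $\chi$ of $K$, let $R_{d,\chi}\subset R_d$ be the space of semi-invariants of weight $\chi$. The invariants of $[K,K]^n$ in $R_d^{\otimes n}$ form the sum of the spaces $R_{d,\chi_1}\otimes\dots\otimes R_{d,\chi_n}$. Invariance under the $\delta_{ij}(h)$ means that $\chi_1=\dots=\chi_n$. Thus
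\begin{equation}\label{sym}
\C[V]^G=\bigoplus_{d,\chi}\bigl(R_{d,\chi}^{\otimes n}\bigr)^{S_n}.
\end{equation}

We recall Klein's description of the semi-invariants \cite{Kl}. The map $\mathbb{P}(U)\to\mathbb{P}(U)/K\cong\mathbb{P}^1$ is given by a two-dimensional space $\Pi$ of semi-invariants of one degree and one weight. It has $r\le3$ branch points, with ramification indices $p_1,\dots,p_r$. The corresponding members of $\Pi$ have the form $f_i^{p_i}$, where $f_i$ is a semi-invariant with simple zeros.

The zero divisor of a semi-invariant is $K$-invariant. Hence every semi-invariant is a product of $f_1^{a_1}\cdots f_r^{a_r}$, where $0\le a_i<p_i$, and members of $\Pi$. The ratio of two nonzero elements of $R_{d,\chi}$ is an invariant rational function, so its order at a zero of $f_i$ is divisible by $p_i$. The $a_i$ therefore depend only on $(d,\chi)$. Consequently each nonzero $R_{d,\chi}$ equals $f_1^{a_1}\cdots f_r^{a_r}\cdot\mathrm{Sym}^k\Pi$ for some $k$.

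By \eqref{sym}, $\C[V]^G$ is generated by the elements $f_i^{\otimes n}$ and the subalgebra
\[
\bigoplus_{k\ge0}\bigl((\mathrm{Sym}^k\Pi)^{\otimes n}\bigr)^{S_n}.
\]
By the fundamental theorem on symmetric polynomials, this subalgebra is generated by the $(n+1)$-dimensional space $(\Pi^{\otimes n})^{S_n}$. In that space the elements $(f_i^{\otimes n})^{p_i}=(f_i^{p_i})^{\otimes n}$ are linearly independent, since they are the $n$th powers of at most three pairwise nonproportional vectors. Complete them to a basis and replace each of them by $f_i^{\otimes n}$. We obtain $n+1$ generators of the $(n+1)$-dimensional algebra $\C[V]^G$.
\end{proof}

\subsection{Monomial groups}\label{monomial}

We recall Cox's construction \cite{Cox}. An affine toric variety $Z$ with a fixed point has a canonical presentation $Z=\C^N\q D$, where $D$ is a closed group of diagonal matrices. The coordinates correspond to the extremal rays of the cone defining $Z$. The group $D$ acts freely on the set of vectors with at most one zero coordinate. The quotient of this set is the union $Z^\circ$ of the torus orbits of codimension at most $1$.

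\begin{prop}\label{mono} Suppose that $G$ consists of monomial matrices in some basis of $V$. If $\pi_1(X_{\reg})$ and $\pi_2(X_{\reg})$ are trivial, then $X$ is an affine space.
\end{prop}

\begin{proof} The invariants of the diagonal subgroup of $G$ form a semigroup algebra $\C[M\cap C]$. Here $M$ is a lattice and $C\subset M_{\R}$ is a pointed rational cone of full dimension. Each $g\in G$ acts by $e^m\mapsto c_g(m)e^{gm}$, where $c_g$ is a character of $M$. Taking invariants of the elements that act trivially on $M$ replaces $M$ by a sublattice of finite index. So we may write $X=Z/W$, where $Z=\Spec\C[M\cap C]$ and the finite group $W$ acts faithfully on $M$.

By Lemma~\ref{refl}, $W$ is generated by reflections of $Z$. No such reflection $w$ fixes a boundary divisor pointwise. Indeed, it would then fix a facet of $C$ pointwise and preserve $C$, and having finite order it would be trivial on $M$. So $w$ fixes a divisor in the open torus of $Z$. It follows that $w$ acts on $M_{\R}$ as a reflection.

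Thus $W$ is a Weyl group on $M_{\R}$, with the primitive vectors of $M$ reversed by its reflections as roots. Let $\alpha_1,\dots,\alpha_r$ be simple roots and $s_1,\dots,s_r$ the corresponding elements of $W$. Each $s_i$ is conjugate to one of the generators above, so it has a fixed point in the torus. Since $s_im-m\in\Z\alpha_i$ for all $m\in M$, it fixes a whole level set of the character $e^{\alpha_i}$. The $\alpha_i$ are linearly independent, so these level sets have a common point. Taking this point as the identity of the torus, we obtain $we^m=e^{wm}$ for all $w\in W$.

Next we use the classical description of exponential invariants (\cite[Ch.~VI, \S\,3]{Bou}; see also \cite{Lo,CGS}). Let $\varpi_i$ be the fundamental weights. Write a dominant $m\in M\cap C$ as $m_0+\sum n_i\varpi_i$, where $m_0$ is $W$-invariant and the $n_i$ are nonnegative integers. Put
\[
F_m:=e^{m_0}\prod_i\Bigl(\sum_{\mu\in W\varpi_i}e^{\mu}\Bigr)^{n_i}.
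\]
The exponents occurring in $F_m$ are congruent to $m$ modulo the root lattice and lie in the convex hull of $Wm$. Hence they lie in $M\cap C$. The highest term of $F_m$ is $e^m$, so the $F_m$ form a basis of $\C[M\cap C]^W$. Also $F_mF_{m'}=F_{m+m'}$. Thus $X$ is an affine toric variety with a fixed point.

Let $X=\C^N\q D$ be its Cox presentation. Removing a subvariety of complex codimension at least $2$ from a smooth variety changes neither $\pi_1$ nor $\pi_2$. So these groups are trivial both for $X^\circ$ and for the principal $D$-bundle over it. The exact homotopy sequence shows that $D$ is connected and simply connected. A diagonalizable group with these properties is trivial, and so $X=\C^N$.
\end{proof}

\section{The case of a commutative connected component}\label{toral}

In this section $T:=G^0$ is a torus. Let $\tR$ be the real span of its one-parameter subgroups. We regard the weights of $V$ as linear functions on $\tR$.

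\begin{df} The weight system is \textit{positively $2$-spanning} if, for each nonzero $\xi\in\tR$, at least two weights are positive on $\xi$. Weights are counted with multiplicity.
\end{df}

\subsection{Passing to a positively $2$-spanning system}

\begin{prop}\label{reduce} The variety $X$ is the quotient of a linear group whose identity component is a torus, whose weight system is positively $2$-spanning, and which contains no reflections.
\end{prop}

\begin{proof} The variety $Y$ is toric and has a fixed point. We may assume that $\dim Y>0$. Let $Y=V'\q D$ be its Cox presentation. By \cite[Theorem~5.1]{AG}, the normalizer of $D$ in the group of polynomial automorphisms of $V'$ maps onto the automorphism group of $Y$, with kernel $D$. Let $G'$ be the preimage of $\Gamma$. Then $V'\q G'=X$, and the identity component of $G'$ is $D^0$.

The homotheties of $V$ act on $Y$ through its torus and commute with $\Gamma$. Their preimage $D'$ is therefore a diagonal group normalized by $G'$, and $\C[V']^{D'}=\C$. Thus the origin is the only closed $D'$-orbit, and it is fixed by $G'$. Moreover, $D'$ contains a one-parameter subgroup with positive weights. By \S\,\ref{facts}, the reductive group $G'D'$ acts linearly in suitable coordinates. This change of coordinates preserves the weights $\lambda_1,\dots,\lambda_N$ of $D^0$.

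Each ray in Cox's construction is extremal. Hence for each $i$ there is a $D$-invariant monomial that contains all the variables except the $i$th. There is also one that contains all the variables. Suppose that $\lambda_j(\xi)\le0$ for all $j\ne i$. The first monomial gives $\lambda_j(\xi)=0$ for $j\ne i$, and the second then gives $\lambda_i(\xi)=0$. So $\xi=0$. We may therefore assume that the weight system of $(G,V)$ itself is positively $2$-spanning.

It remains to remove the reflections, as in \cite[\S\,3.1]{St}. If $\Ad g\ne E$, choose a nonzero $\xi\in(E-\Ad g)\tR$. At least four weights are nonzero on $\xi$, and $g$ moves each of them. Hence $\rk(E-g)\ge2$. So a reflection preserves all the weight spaces $V_\lambda$ and is the identity on all but one of them.

For fixed $\lambda$, the elements of $G$ that are the identity on the other weight spaces form a finite group. Otherwise some nonzero $\xi$ would have no positive weight. Thus the reflections generate a finite normal subgroup $\Delta=\prod\Delta_\lambda$, where $\Delta_\lambda\subset\GL(V_\lambda)$. The quotient $V/\Delta=\prod V_\lambda/\Delta_\lambda$ is a vector space on which $G/\Delta$ acts linearly. Its weights are obtained from the old ones by multiplying each by a positive number. They are still positively $2$-spanning.

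Suppose that $g\in G$ fixes a hypersurface of $V/\Delta$ pointwise. Then for some $h\in\Delta$ the operator $h^{-1}g$ fixes a hypersurface of $V$ pointwise, so $g\in\Delta$. Hence $G/\Delta$ acts faithfully and without reflections.
\end{proof}

\subsection{The elements of $\Omega$}

In this subsection the weight system is positively $2$-spanning and $G$ contains no reflections.

\begin{lemma}\label{codim} The set $Y\setminus Y^s$ has codimension at least $2$ in $Y$.
\end{lemma}

\begin{proof} A general vector is stable, so $\dim Y=\dim V-\dim T$. A point outside $Y^s$ corresponds to a closed orbit whose stabilizer has identity component $T'\ne\{E\}$. Only finitely many subtori $T'$ occur. For a given $T'$, these points form a set of dimension at most $\dim V^{T'}-\dim T+\dim T'$.

After any one weight is deleted, the restrictions of the remaining weights to $T'$ still span positively. So at least $\dim T'+2$ weights are nontrivial on $T'$. The dimension above is therefore at most $\dim Y-2$.
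\end{proof}

The next proof counts ranks cycle by cycle, as is done for compact groups in \cite[\S\,5]{St}.

\begin{theorem}\label{types} Each $g\in\Omega\setminus\{E\}$ is of one of the following two types.
\begin{enumerate}
\item[I.] The operator $g$ is an involution that interchanges two two-dimensional weight spaces and is the identity on the others. In this case $T$ contains all operators that act on these two spaces by scalars $c,c^{-1}$ and are the identity on the others.
\item[II.] The operator $g$ is the identity on every weight space of dimension greater than $1$.
\end{enumerate}
\end{theorem}

\begin{proof} The operator $g$ permutes the weight spaces. Let $C_1,\dots,C_r$ be its cycles of length greater than $1$. Let $C_j$ consist of $k_j$ spaces of dimension $l_j$. If $r=0$, then $\Ad g=E$ and $\rk(E-g)\le1$, so $g=E$. Hence $r\ge1$.

A $g$-fixed vector in the sum of the spaces of $C_j$ is determined by any one of its components. Therefore
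\[
\rk(E-g)=\varepsilon+\sum_j(k_j-1)l_j,\qquad\varepsilon\ge0.
\]
Here $\varepsilon=0$ if and only if $g^{k_j}$ is the identity on the spaces of $C_j$ for each $j$, and $g$ is the identity on all weight spaces outside these cycles.

Let $F$ be the space of real functions on $C_1\cup\dots\cup C_r$ with zero sum on each cycle. Its dimension is $\sum(k_j-1)$. A vector $\xi\in(E-\Ad g)\tR$ is annihilated by the weights fixed by $g$, and also by the sum of the weights of each cycle. So evaluation of the weights embeds $(E-\Ad g)\tR$ in $F$. Let $\kappa$ be the codimension of the image. We obtain
\begin{equation}\label{count}
1\ge\omega(g)=\varepsilon+\kappa+\sum_j(k_j-1)(l_j-1).
\end{equation}

If $\kappa=1$, then $\varepsilon=0$ and all $l_j=1$. Thus $g$ is of type II.

Let $\kappa=0$. For each $j$ there is then a $\xi$ that is positive on exactly one weight space, which lies in $C_j$. Hence $l_j\ge2$ for all $j$. Now \eqref{count} gives $r=1$, $k_1=l_1=2$ and $\varepsilon=0$. The vector $\xi$ corresponding to the function $(1,-1)$ generates the required subtorus, and $g$ is of type I.
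\end{proof}

\subsection{Proof of Theorem~\ref{comm}}

The first condition implies the second, and the second implies the third by Lemma~\ref{top}.

Assume the third condition. By Proposition~\ref{reduce}, we may suppose that the weight system is positively $2$-spanning and that $G$ contains no reflections. By Lemma~\ref{codim}, Proposition~\ref{gener} and Theorem~\ref{types}, the group $G$ is generated by $T$ and by elements of types I and II.

Let $U_1,\dots,U_n$, where $n\ge2$, be a $G$-orbit of two-dimensional weight spaces, and let $V_1$ be their sum. Only generators of type I move these spaces, so those generators permute them transitively. The corresponding subtori generate the torus $S$ of \S\,\ref{planes}. Let $G_1$ be generated by $S$ and all elements of type I that interchange two of the $U_i$. It is normal in $G$ and acts trivially on the other weight spaces.

The subgroup of $T$ acting trivially on the other weight spaces lies between $S$ and $(\C^*)^n$. It is not all of $(\C^*)^n$, since every nonzero $\xi$ has a positive weight. So $G_1/S$ is finite. By Proposition~\ref{plane}, $V_1\q G_1$ is an affine space.

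Each generator of $G$ acts on $V_1$ as the product of an element of $G_1$ and a scalar. Consequently $G$ acts diagonally on any system of free homogeneous generators of $\C[V_1]^{G_1}$.

Now divide $V$ by the product of the groups $G_1$ over all such orbits. The result is a vector space on which $G$ acts by monomial matrices. Indeed, $G$ acts diagonally on the new coordinates. It acts by scalars on each remaining weight space of dimension greater than $1$, and it permutes the one-dimensional weight spaces. By Proposition~\ref{mono}, $X$ is an affine space.

This proves Theorem~\ref{comm}.

\section{The case of a three-dimensional simple group}\label{three}

We now prove Theorem~\ref{sl2}. Sufficiency follows from Theorem~\ref{main} and the Shephard--Todd--Chevalley theorem. For necessity, let $G^0$ be locally isomorphic to $\SL_2$, and let $X$ be a singular PL manifold.

Write $V=V_0\oplus V'$, where $V_0=V^{G^0}$ and $V'$ is its invariant complement. Then $Y=V_0\times Y'$ with $Y'=V'\q G^0$. By Lemmas~\ref{top} and~\ref{refl}, $\Gamma$ is generated by reflections. The fixed locus of an element of $\Gamma$ is a product, so each reflection acts trivially on one of the two factors. Hence $\Gamma=\Gamma_0\times\Gamma'$, where $\Gamma_0$ is a reflection group on $V_0$, and
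\[
X\cong V_0\times(V'\q G).
\]
By Lemma~\ref{top}, $V'\q G$ is again a singular PL manifold.

It suffices to prove that $V'\cong U\oplus R_3$ and $\Gamma'=\langle\sigma\rangle$. Indeed, $G^0$ has no outer automorphisms, so $G$ is the product of $G^0$ and its centralizer in $G$, which is finite. By \eqref{bideg}, an operator on $U\oplus R_3$ that commutes with $\SL_2$ and fixes all invariants is $\pm E$, and so lies in $\SL_2$. Thus the two assertions give $G=G_*\times\Gamma_0$.

So we assume from now on that $V_0=0$. Write $V=\bigoplus_jR_{d_j}$, where all $d_j\ge1$, and put
\[
\nu:=\sum_j\lceil d_j/2\rceil.
\]
If $\nu\le2$, then $V$ is one of $R_1$, $R_2$, $2R_1$, $R_1\oplus R_2$, $2R_2$, $R_3$, $R_4$. For these modules, and also for $3R_1$, the algebra of $\SL_2$-invariants is free \cite{GY}. They are excluded by Corollary~\ref{prill}. Thus $\nu\ge3$ and $V\ne3R_1$.

\begin{lemma}\label{rank} Let $h=\diag(t,t^{-1})\in\SL_2$, where $t^2\ne1$. Let $z$ act on each $R_{d_j}$ by a scalar $z_j$. Then $\rk(E-hz)\ge\nu$. If $\rk(E-hz)=\nu=3$, then one of the following holds:
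\begin{enumerate}
\item $z_j=\pm i$ for odd $d_j$, and $z_j=(-1)^{d_j/2}$ for even $d_j$;
\item $V=R_1\oplus R_3$ and $(z_1,z_2)=\pm(\zeta,1)$, where $\zeta$ is a primitive cube root of unity.
\end{enumerate}
\end{lemma}

\begin{proof} The eigenvalues of $hz$ on $R_{d_j}$ are $z_jt^{d_j-2k}$ for $0\le k\le d_j$. No two consecutive ones are equal. So at least $\lceil d_j/2\rceil$ of them differ from $1$, which proves the inequality.

Suppose that equality holds and $\nu=3$. If some $d_j$ is even, the eigenvalue $1$ occurs for $k=0,2,\dots,d_j$. If $d_j=5$, it occurs for three pairwise nonconsecutive values of $k$, two of which differ by $2$. In both cases $t=\pm i$, and the first alternative follows.

The only other module is $R_1\oplus R_3$. On $R_3$ the eigenvalue $1$ occurs for two values of $k$ that differ by $2$ or by $3$. Accordingly $t=\pm i$ or $t^6=1$. These give the first and the second alternative respectively.
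\end{proof}

\begin{lemma}\label{conn} The variety $Y$ is not a PL manifold. In particular, $\Gamma$ is nontrivial.
\end{lemma}

\begin{proof} Suppose that $Y$ is a PL manifold. In this proof, stabilizers and slices refer to $\SL_2$. If a vector $v\ne0$ has a closed orbit, then the identity component of its stabilizer is a torus. By Lemma~\ref{top} and Theorem~\ref{comm}, the quotient of the slice at $v$ is smooth.

Assume first that $V$ has a summand $R_d$ with $d\ge3$. The form $v=x^d+y^d$ is stable. Its stabilizer $K$ therefore acts on $N_v$ as a group generated by reflections.

The group $\SL_2$ is connected and has no characters. Hence $\C[Y]$ is factorial, and its prime elements remain prime in $\C[V]$. So the preimage in $V$ of every prime divisor of $Y$ is reduced. By the slice theorem the same holds for $N_v\to N_v/K$ near the origin. This excludes reflections, and so $K$ acts trivially on $N_v$.

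Since $V\cong\mathfrak{sl}_2\oplus N_v$ as a $K$-module, we get $\rk(E-h)\le2$ for all $h\in K$. But $K$ contains $\diag(t,t^{-1})$ with $t=e^{2\pi i/d}$. This contradicts Lemma~\ref{rank}.

Thus $V=aR_1\oplus bR_2$ with $a+b\ge3$. Let $b\ge1$. The form $xy\in R_2$ has a closed orbit, and its stabilizer is the diagonal torus. The slice has $k=a+b-1\ge2$ positive weights and $k$ negative weights. Leaving aside the zero weights, the cone of invariant monomials has dimension $2k-1$ and has $k^2>2k-1$ extremal rays. So the quotient of the slice is singular, a contradiction.

Finally, let $b=0$ and $a\ge4$. Then $Y$ is the cone over the Grassmannian of planes in $\C^a$. This Grassmannian has fourth Betti number $2$. By the Gysin sequence, the link of the vertex is not a homology sphere, contrary to Lemma~\ref{top}.
\end{proof}

A closed orbit with infinite stabilizer meets the zero weight space of the diagonal torus. That space has dimension $\dim V-2\nu$, whereas $\dim Y\ge\dim V-3$. So Proposition~\ref{gener} applies, and $\Gamma$ is generated by the image of $\Omega$.

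Write $g\in\Omega\setminus\{E\}$ as $hz$, where $h\in\SL_2$ and $z$ centralizes $G^0$. Both factors have finite order. If $h=\pm E$, then $(E-g)V$ is an $\SL_2$-submodule of dimension at most $1$, and so $g=E$. Hence $h\ne\pm E$ and $\rk(E-g)\le3$. Choose a decomposition of $V$ that diagonalizes $z$, and apply Lemma~\ref{rank}. Since $\Gamma$ is nontrivial, we obtain $\nu=3$. Moreover, $\Gamma$ is generated by operators $z$ of the kinds listed in that lemma. There are nine modules to consider.

\smallskip
\textit{Modules with at most one odd summand.} Here $z$ is unique up to the action of $-E\in\SL_2$, so $\Gamma=\langle z\rangle$. The classical generators of $\C[Y]$ have the following degrees in the isotypic components \cite{GY}.
\[
\begin{array}{c|c|l}
V&z&\text{degrees of the generators}\\ \hline
R_5&i&4,\ 8,\ 12;\ 18\\
R_6&-1&2,\ 4,\ 6,\ 10;\ 15\\
3R_2&-1&2\text{ (six times)};\ 3\\
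R_1\oplus2R_2&(i,-1)&(0,2)\text{ (three times)},\ (2,1)\text{ (twice)};\ (2,2)\\
R_1\oplus R_4&(i,1)&(0,2),\ (0,3),\ (4,1),\ (4,2);\ (6,3)\\
R_2\oplus R_3&(-1,i)&(2,0),\ (0,4),\ (1,2),\ (3,2);\ (3,4)\\
R_2\oplus R_4&(-1,1)&(2,0),\ (0,2),\ (0,3),\ (2,1),\ (2,2);\ (3,3)
\end{array}
\]
In each row the generators before the semicolon are algebraically independent, and the square of the last generator is a polynomial in them. The operator $z$ changes the sign of the last generator and fixes the others. Thus $X$ is an affine space, contrary to assumption.

\smallskip
\textit{The module $2R_1\oplus R_2$.} Its elements are triples $(u_1,u_2,Q)$ consisting of two vectors and a symmetric bilinear form on $U$. The invariants are generated by $p=\det(u_1,u_2)$, $\delta=\det Q$ and the entries of the symmetric matrix $M=(Q(u_j,u_k))$. The only relation is
\[
\det M=\delta p^2.
\]
By Lemma~\ref{rank}, $z$ changes the sign of $Q$ and acts on the pair $(u_1,u_2)$ by a matrix $iA$ with $A^2=E$.

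If $A=\pm E$, then $z$ changes the sign of $p$ and fixes $\delta$ and $M$. If $\det A=-1$, then $z$ fixes $\delta$ and $p$ and acts by $M\mapsto AMA^{\mathsf T}$. This is a reflection of the space of symmetric matrices, and it preserves $\det M$.

If a generator of the second kind occurs, then by Lemma~\ref{quad} the function $\det M$ is one of the coordinates on $\C^5/\Gamma$. The function $\delta p^2$ is a polynomial in the other coordinates, so $X$ is smooth. Otherwise $X$ is the nondegenerate quadric $\{\det M=\delta w\}\subset\C^5$, where $w=p^2$. Its link is the Stiefel manifold of orthonormal $2$-frames in $\R^5$, which has $H_3=\Z/2$. In neither case is $X$ a singular PL manifold.

\smallskip
\textit{The module $R_1\oplus R_3\cong U\oplus R_3$.} Here $\Gamma$ is commutative. Up to sign, $z$ is one of $(i,i)$, $(\zeta,1)$ and $(-i,i)=\sigma$. By \eqref{bideg}, these operators act respectively by
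\[
J\mapsto-J,\qquad H\mapsto\zeta^2H,\qquad f\mapsto-f,
\]
and each fixes the other three generators. By \eqref{syz}, the quotient of $Y$ by either of the first two is $\C^3$. If $\Gamma$ contained one of them, $X$ would be a quotient of $\C^3$ by a finite linear group. It would then be smooth by Corollary~\ref{prill}. Hence $\Gamma=\langle\sigma\rangle$.

\smallskip
This proves Theorem~\ref{sl2}.

\end{document}
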